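\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\Gnp}{\mathbb G(n,p)}

\title{A short proof of pancyclicity for randomly perturbed graphs\\ with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aigner-Horev, Hefetz and Krivelevich determined how many random edges make a graph pancyclic when it has minimum degree $\delta n$ and independence number $O(\delta^2n)$. We give a short proof of their theorem that uses no results on connectivity or linkage. The same proof works whenever the independence number is at most a small constant times the minimum degree. In that generality, such a result was known only under Chv\'atal's toughness conjecture.
\end{abstract}

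\section{Introduction}

An $n$-vertex graph is \emph{pancyclic} if it has a cycle of every length from $3$ to $n$. We write $\alpha(G)$ for the independence number of $G$, and $G\cup\Gnp$ for the union of $G$ with a binomial random graph on the same vertex set. Logarithms are natural, parameters may depend on $n$, and \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$.

Bohman, Frieze and Martin~\cite{BFM} proved that if $G$ has minimum degree at least $\delta n$ and $\alpha(G)<\delta^2n/2$, then $G\cup\Gnp$ is a.a.s.\ Hamiltonian for $p=\omega\big(\log(1/\delta)/(\delta^3n^2)\big)$. Aigner-Horev, Hefetz and Krivelevich~\cite[Theorem~1]{AHK} found the correct order of $p$.

\begin{thmA}
There are positive constants $c_1,c_2,c_3,c_4$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $G$ be an $n$-vertex graph with minimum degree at least $\delta n$, where $\delta\ge c_1n^{-1/3}$, and with $\alpha(G)\le c_2\delta^2n$. If $pn^2\to\infty$ and $p\ge c_3\log(1/\delta)/(\delta n^2)$, then $G\cup\Gnp$ is a.a.s.\ pancyclic.
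\item[(b)] There is an $n$-vertex graph $H$ with minimum degree $\lfloor n/2\rfloor-1$ and $\alpha(H)=2$ such that $H\cup\Gnp$ is a.a.s.\ Hamiltonian only if $pn^2\to\infty$.
\item[(c)] If $\delta=\Omega(n^{-1/3})$ and $\delta=o(1)$, there is an $n$-vertex graph $H$ with minimum degree at least $\delta n$ and $\alpha(H)=O(\delta^2n)$ such that $H\cup\Gnp$ is a.a.s.\ not Hamiltonian whenever $p\le c_4\log(1/\delta)/(\delta n^2)$.
\end{enumerate}
\end{thmA}

The substance is part (a). Its proof in~\cite{AHK}, the only one we know, treats constant $\delta$ by quoting~\cite{BFM}. For smaller $\delta$ it partitions $G$ into highly connected subgraphs~\cite{BFKM} and covers each of them by paths with prescribed ends. This requires a spanning linkage theorem, which is derived from the Thomas--Wollan linkage theorem~\cite{TW}, a theorem on connectivity under vertex sampling~\cite{CGGHK}, and the Chv\'atal--Erd\H{o}s theorem~\cite{CE}.

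\paragraph{What is new.} We use none of these results, and we prove a stronger statement.

\begin{theorem}\label{main}
Let $G$ be an $n$-vertex graph with minimum degree at least $d$ and $\alpha(G)\le d/2000$. If
\[
pn^2\to\infty\qquad\text{and}\qquad p\ge \frac{2000\log(n/d)}{nd},
\]
then $G\cup\Gnp$ is a.a.s.\ pancyclic.
\end{theorem}

Taking $d=\delta n$ gives Theorem~A(a) with $c_2=1/2000$, $c_3=2000$ and any $c_1$. Theorem~\ref{main} also contains two further results of~\cite{AHK}, which have separate proofs there. Their Theorem~2(a) assumes, in particular, $d\ge C(\alpha(G)\log n)^2$, and it needs a larger $p$. Their Theorem~3(a) gives pancyclicity for $\alpha(G)\le cd$ and $p\ge C\log n/(nd)$, assuming Chv\'atal's toughness conjecture~\cite{Ch}. Theorem~\ref{main} removes that assumption.

The idea is that the random edges need not produce a spanning cycle. A cycle through a random third of the vertices is enough, because all other vertices can then be inserted one at a time. That third is covered greedily by paths, and the other two thirds serve as spare vertices for linking those paths.

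Apart from Hoeffding's inequality, we quote two standard theorems, both also used in~\cite{AHK}.
\begin{enumerate}
\item[(D)] (McDiarmid~\cite{McD}; see also~\cite{Fr}.) The random digraph $\mathbb D(m,q)$ has $m$ vertices and contains each possible arc independently with probability $q$. If $m\to\infty$ and $q\ge 2\log m/m$, it has a directed Hamilton cycle with probability tending to $1$.
\item[(KS)] (Keevash and Sudakov~\cite{KS}.) A Hamiltonian graph $H$ with minimum degree at least $600\,\alpha(H)$ is pancyclic.
\end{enumerate}
Sections~\ref{lemmas} and~\ref{proof} contain the whole proof of Theorem~\ref{main}. The optional Section~\ref{noKS} shows that for Theorem~A even (KS) is unnecessary. For completeness, Section~\ref{lower} checks the examples from~\cite{AHK} for parts (b) and (c).

\paragraph{Sources of ideas.} Lemma~\ref{insert} is the basic step of Chv\'atal and Erd\H{o}s~\cite{CE}, and it is combined with a random partition in~\cite{KS}. Lemma~\ref{cover} combines the easy undirected case of the Gallai--Milgram theorem with the familiar device of joining paths through a reservoir (see, e.g.,~\cite{Han}). The auxiliary digraph of Step~3, and the use of path segments as its vertices, come from~\cite{AHK}. A union bound through the Caro--Wei inequality, as in Step~1, also appears in~\cite{LN}.

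\section{Two lemmas}\label{lemmas}

A single vertex counts as a path whose two ends coincide.

\begin{lemma}[Insertion]\label{insert}
Let $C$ be a cycle in a graph $H$, and let $v\notin V(C)$ have more than $\alpha(H)$ neighbours on $C$. Then $H$ has a cycle with vertex set $V(C)\cup\{v\}$.
\end{lemma}

\begin{proof}
Orient $C$ and write $x^+$ for the successor of $x$. The successors of the neighbours of $v$ are too many to be independent, so $v$ has distinct neighbours $x,y$ on $C$ with $x^+y^+\in E(H)$. Go from $v$ to $y$, backwards along $C$ to $x^+$, across to $y^+$, forwards along $C$ to $x$, and back to $v$.
\end{proof}

\begin{lemma}[Covering]\label{cover}
Let $S,Z$ be disjoint vertex sets in a graph $G$ with $\alpha(G)=a$. Suppose that every vertex of $S$ has at least $r+a$ neighbours in $Z$, where $r>0$. Then there are a set $J\subseteq Z$ with $|J|\le a$ and a partition of $S\cup J$ into at most $|Z|/r$ paths with ends in $S$, such that ends of different paths have no common neighbour in $Z\setminus J$.
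\end{lemma}

\begin{proof}
Start with any partition of $S$ into paths, for instance single vertices. While two different paths have adjacent ends, join them. When this stops, taking one end of each path gives an independent set, so at most $a$ paths remain.

Next, while ends of two different paths have a common neighbour in $Z$ that has not yet been used, join the two paths through it. Let $J$ be the set of vertices so used. Each join reduces the number of paths, so $|J|\le a$, and all ends stay in $S$. When this stops, take one end of each path. Their neighbourhoods in $Z\setminus J$ are disjoint and have size at least $r$, so there are at most $|Z|/r$ paths.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $a=\alpha(G)$, $R\sim\Gnp$ and $\ell=\lfloor d/20\rfloor$. Since $d\ge2000a\ge2000$, we have $\ell\ge d/21$ and $d/4\ge d/5+2a$.

\paragraph{Step 1: split the vertices.}
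Put each vertex into one of three parts, uniformly and independently. By Hoeffding's inequality, the probability that a vertex of degree $t\ge d$ has fewer than $t/4$ neighbours in some part is at most
\[
3e^{-t/72}\le\frac1{t(t+1)}\le\frac1{d(t+1)}.
\]
We also have the Caro--Wei inequality $\sum_v1/(\deg v+1)\le a$, because in a random ordering the vertices that precede all their neighbours form an independent set. So the probability that some vertex fails is at most $a/d<1$. Fix a partition $V(G)=X\cup Y\cup Z$ in which \emph{every vertex has at least $d/4$ neighbours in each part}, named so that $|Z|\le n/3\le|Y|$.

\paragraph{Step 2: build blocks.}
A \emph{block} is a vertex set $U$ together with two disjoint $\ell$-subsets $A,B\subseteq U$ such that, for all $u\in A$ and $v\in B$, some $u$--$v$ path in $G[U]$ contains $U\cap X$. We construct disjoint blocks of two kinds. The first kind ensures that there are many blocks, and the second covers $X$.

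Apply Lemma~\ref{cover} to $Y$ and $Z$ with $r=d/5$. This partitions a set $Y\cup J$ into at most $5n/(3d)$ paths. Cut each path into segments of $2\ell$ vertices, discarding a remainder of fewer than $2\ell$ vertices. Each segment avoids $X$, so it is a block with its two halves as $A$ and $B$. The number of segments is at least
\[
\frac{|Y|}{2\ell}-\frac{5n}{3d}\ge\frac{10n}{3d}-\frac{5n}{3d}>\frac nd>1.
\]

Now apply Lemma~\ref{cover} to $X$ and $Z\setminus J$, again with $r=d/5$. This partitions a set $X\cup J'$ into paths. Let $P$ be one of them, with ends $x,x'$. Each end has at least $d/5\ge2\ell$ neighbours in $Z\setminus(J\cup J')$, so in that set we can choose disjoint $\ell$-sets $A\subseteq N_G(x)$ and $B\subseteq N_G(x')$. Then $V(P)\cup A\cup B$ is a block, as the paths $uPv$ show. By Lemma~\ref{cover}, the sets chosen for different paths are disjoint.

Altogether we have pairwise disjoint blocks $(U_i,A_i,B_i)$, $1\le i\le m$, that cover $X$. Their number satisfies $m\ge3$ and
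\[
n/d\le m\le n/(2\ell)\le 11n/d .
\]

\paragraph{Step 3: link the blocks.}
Define a digraph $D$ on $\{1,\dots,m\}$ with an arc $i\to j$, for $i\ne j$, whenever $R$ has an edge between $B_i$ and $A_j$. Different arcs depend on disjoint sets of $\ell^2$ vertex pairs. Hence $D\sim\mathbb D(m,q)$, where
\[
q=1-(1-p)^{\ell^2}\ge1-e^{-p\ell^2}\ge\tfrac12\min\{1,p\ell^2\}.
\]
We claim that $D$ is a.a.s.\ Hamiltonian. By passing to subsequences, we may assume that $n/d$ is bounded or tends to infinity. In the first case $m$ is bounded and $p\ell^2\to\infty$, so $D$ is a.a.s.\ complete. In the second case $m\to\infty$ and
\[
p\ell^2\ge\frac{2000}{21^2}\cdot\frac{\log(n/d)}{n/d}\ge4.5\,\frac{\log(m/11)}m .
\]
Thus $q\ge2\log m/m$ for large $n$, and (D) proves the claim.

Take a directed Hamilton cycle of $D$ and choose a corresponding edge of $R$ for each of its arcs. These edges enter each block $U_i$ at a vertex of $A_i$ and leave it at a vertex of $B_i$. Joining these two vertices by the path from Step~2 gives a cycle $C$ in $G\cup R$ with $X\subseteq V(C)$.

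\paragraph{Step 4: insert the rest.}
Every vertex has at least $d/4>a\ge\alpha(G\cup R)$ neighbours in $X$. By Lemma~\ref{insert}, we can insert the vertices outside $C$ one at a time. So $G\cup R$ is Hamiltonian, and by (KS) it is pancyclic.\qed

\section{Theorem A(a) without (KS)}\label{noKS}

Assume now that $a\le d^2/(2000n)$, which is the hypothesis of Theorem~A(a). We find all cycle lengths directly. Step~4 already gives every length from $|C|$ to $n$.

\paragraph{Lengths from $3$ to $4a$.}
Let $3\le L\le4a$. Fix $v\in Y$ and put $S=N_G(v)\cap X$. Lemma~\ref{cover}, applied to $S$ and $Z$ with $r=d/5$, covers $S$ by at most $2n/d$ disjoint paths. Besides $S$, these use only at most $a$ vertices, all in $Z$. Orient the paths. For $u\in S$, let $u'$ be the vertex $L-2$ steps after $u$ on its path. The number of $u\in S$ for which $u'$ does not exist or lies in $Z$ is at most
\[
\frac{2n}{d}(L-2)+a\le\frac{9an}{d}<\frac d4\le|S|.
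\]
So $u'\in S$ for some $u\in S$. The subpath from $u$ to $u'$, together with $v$, forms a cycle of length $L$.

\paragraph{Lengths from $4a$ to $|C|$.}
We use a chain of triangles and short chords, as in~\cite{DMS,KS}. Before Step~2, greedily build a path $T=x_0x_1\dots x_{4a}$ in $G[X]$ with $x_{2i}x_{2i+2}\in E(G)$ for $0\le i<2a$. This is possible because $x_{2i}$ has at least $d/4-4a>a$ unused neighbours in $X$, so two of them are adjacent and can serve as $x_{2i+1},x_{2i+2}$. Skipping vertices of odd index gives $x_0$--$x_{4a}$ paths inside $V(T)$ of every length in $[2a,4a]$.

When covering $X$ in Step~2, start the procedure of Lemma~\ref{cover} from $T$ and single vertices. The cycle $C$ then consists of $T$ and an internally disjoint $x_0$--$x_{4a}$ path $Q$.

Any path $w_0w_1\dots$ of length at least $2a$ has a chord joining two of the $a+1$ vertices $w_0,w_2,\dots,w_{2a}$. Taking this chord keeps the ends and reduces the length by at least $1$ and at most $2a-1$. Shorten $Q$ repeatedly in this way until its length is less than $2a$. Each length $s$ that occurs, including the initial length $|C|-4a$, yields cycles of all lengths in $[s+2a,s+4a]$. Consecutive intervals overlap, so together they cover $[4a,|C|]$.\qed

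\section{The lower bounds in Theorem A}\label{lower}

For (b), let $H$ be the disjoint union of $K_{\lfloor n/2\rfloor}$ and $K_{\lceil n/2\rceil}$. If $pn^2$ is bounded along a subsequence, then along it the probability $(1-p)^{\binom n2}$ that $\Gnp$ has no edges is bounded away from $0$. On that event $H\cup\Gnp$ is disconnected.

For (c), take $c_4=1/4$. Let $H$ consist of $k=\lfloor n/(\lceil\delta n\rceil+1)\rfloor=(1+o(1))/\delta$ disjoint cliques, with orders as equal as possible. For large $n$ these orders lie between $\delta n+1$ and $2\delta n$. So $H$ has minimum degree at least $\delta n$, and $\alpha(H)=k=O(\delta^2n)$.

Let $E_i$ be the event that no random edge leaves the $i$th clique. Then
\[
\Pr(E_i)\ge(1-p)^{2\delta n^2}\ge\delta^{1/2+o(1)},
\]
so $\sum_i\Pr(E_i)\to\infty$. Since $4p\delta^2n^2\le\delta\log(1/\delta)\to0$, for $i\ne j$ we have
\[
\frac{\Pr(E_i\cap E_j)}{\Pr(E_i)\Pr(E_j)}\le(1-p)^{-4\delta^2n^2}=1+o(1).
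\]
By Chebyshev's inequality, a.a.s.\ some $E_i$ occurs, and then $H\cup\Gnp$ is disconnected.\qed

\begin{thebibliography}{99}\small

\bibitem{AHK} E.~Aigner-Horev, D.~Hefetz and M.~Krivelevich, Cycle lengths in randomly perturbed graphs, \emph{Random Structures Algorithms} 63 (2023), 867--884. Theorem numbers refer to arXiv:2206.12210.

\bibitem{BFKM} T.~Bohman, A.~Frieze, M.~Krivelevich and R.~Martin, Adding random edges to dense graphs, \emph{Random Structures Algorithms} 24 (2004), 105--117.

\bibitem{BFM} T.~Bohman, A.~Frieze and R.~Martin, How many random edges make a dense graph Hamiltonian?, \emph{Random Structures Algorithms} 22 (2003), 33--42.

\bibitem{CGGHK} K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler and F.~Kuhn, Tight bounds on vertex connectivity under sampling, \emph{ACM Trans. Algorithms} 13 (2017), 1--26.

\bibitem{Ch} V.~Chv\'atal, Tough graphs and Hamiltonian circuits, \emph{Discrete Math.} 5 (1973), 215--228.

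\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

\bibitem{DMS} N.~Dragani\'c, D.~Munh\'a Correia and B.~Sudakov, Chv\'atal--Erd\H{o}s condition for pancyclicity, \emph{J. Assoc. Math. Res.} 2 (2024), 1--14.

\bibitem{Fr} A.~M.~Frieze, An algorithm for finding Hamilton cycles in random directed graphs, \emph{J. Algorithms} 9 (1988), 181--204.

\bibitem{Han} J.~Han, On vertex-disjoint paths in regular graphs, \emph{Electron. J. Combin.} 25 (2018), P2.12.

\bibitem{KS} P.~Keevash and B.~Sudakov, Pancyclicity of Hamiltonian and highly connected graphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 456--467.

\bibitem{LN} C.~Li and B.~Ning, A near-linear Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs, arXiv:2610.10292 (2026).

\bibitem{McD} C.~McDiarmid, Clutter percolation and random graphs, \emph{Math. Programming Stud.} 13 (1980), 17--25.

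\bibitem{TW} R.~Thomas and P.~Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.

\end{thebibliography}
\end{document}
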